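\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}

\newcommand{\Alg}{\mathcal{A}}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prp}{Proposition}

\begin{document}
\title{The odd-girth theorem from a shortest odd cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\footnotesize {\bf Abstract} We give an elementary proof, by
choosing one basis of the adjacency algebra for each distance, that a connected
graph with $d+1$ distinct eigenvalues and finite odd-girth at least $2d+1$ is a
generalized odd graph.}

\section{Introduction}\label{intro}

A connected graph is distance-regular if, for vertices $u$ and $v$ at distance
$i$, the numbers $c_i$, $a_i$, and $b_i$ of neighbors of $v$ at distance $i-1$,
$i$, and $i+1$ from $u$ depend only on $i$. Such a graph, of diameter $D$ say,
is a generalized odd graph if its odd-girth, the least length of an odd cycle,
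is $2D+1$. The odd cycles and the Petersen graph are examples.

Van Dam and Haemers \cite{DH11} proved that a connected regular graph with
$d+1$ distinct eigenvalues and finite odd-girth at least $2d+1$ is a
generalized odd graph. In this note we derive this odd-girth theorem directly
from the above definitions, without assuming regularity. For each distance $i$
we list $d+1$ powers of the adjacency matrix $A$, among which only $A^i$ is
nonzero at the pairs of vertices at distance $i$. A shortest odd cycle shows
that these powers are linearly independent, so they span all polynomials in
$A$. The theorem then follows by expanding $A^2$ and the all-ones matrix $J$.

The odd-girth theorem extends the result of Huang and Liu \cite{HL99} on graphs
cospectral with a generalized odd graph. Its proof in \cite{DH11} rests on the
spectral excess theorem of Fiol and Garriga \cite{FG97}. Lee and Weng
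\cite{LW12} were the first to remove the regularity assumption, using a
spectral excess theorem for nonregular graphs. The simplest earlier proof that
we know of is by Van Dam and Fiol \cite{DF12}. They use the recurrence and the
parity of the predistance polynomials to exclude opposite eigenvalues, obtain
regularity from a Vandermonde system for the local multiplicities, and show
that the last predistance polynomial gives the distance-$d$ matrix. They finish
with a characterization of distance-regularity by Fiol, Garriga, and Yebra
\cite{FGY96}. The proof below needs no orthogonal polynomials, local
multiplicities, or characterization theorems.

Some of our ingredients do have predecessors. Parity arguments for walks are
central in \cite{DH11, DF12}, and the Vandermonde system in \cite{DF12} is the
counterpart of the case $i=0$ of our lemma. In \cite{DH11}, the number of
shortest paths between vertices at distance $d$ is read off from Hoffman's
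\cite{H63} expression of $J$ as a polynomial in $A$; the new bases make this
possible at every distance. Our independence argument is modeled on the
textbook proof that $D\le d$ (see \cite{Biggs}), with a shortest odd cycle in
place of a shortest path. General background can be found in \cite{Biggs, bcn}.

We use three standard facts. First, $(A^j)_{uv}$ is the number of walks of
length $j$ from $u$ to $v$. Second, a closed walk of odd length contains an odd
cycle, so its length is at least the odd-girth. Third, the polynomials in a
real symmetric matrix with $d+1$ distinct eigenvalues form a vector space of
dimension $d+1$, which contains the orthogonal projections onto the
eigenspaces.

\section{The bases of the adjacency algebra}\label{bases}

Throughout, $\Gamma$ is a connected graph whose adjacency matrix $A$ has $d+1$
distinct eigenvalues, and whose odd-girth $g$ is finite and at least $2d+1$. We
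write $\Alg$ for the adjacency algebra, that is, the space of real polynomials
in $A$.

We first settle the diameter $D$, much as in \cite{DH11}. For $j\le D$, the
matrix $A^j$ is nonzero at a pair of vertices at distance $j$, where all lower
powers vanish. So $I,A,\dots,A^D$ are independent, and $D\le d$. If an edge has
both ends at distance $i$ from some vertex, then there is a closed walk of
length $2i+1$, so
$$2d+1\le g\le 2i+1\le 2D+1\le 2d+1.$$
Such an edge exists because $\Gamma$ is not bipartite. Hence $D=d$ and
$g=2d+1$, and such edges occur only for $i=d$. In other words, $a_i=0$ for
$i<d$.

For $i=0,1,\dots,d$, define
$$S_i=\{0,1,2,\dots,i\}\cup\{i+1,i+3,\dots,2d-1-i\}.$$
The second part has $d-i$ elements (none if $i=d$), so $|S_i|=d+1$. For
instance, if $d=3$, then $S_0=\{0,1,3,5\}$, $S_1=\{0,1,2,4\}$, and
$S_2=S_3=\{0,1,2,3\}$.

The elements of $S_i$ with the parity of $i$ are at most $i$, and the others
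are at most $2d-1-i$. Two elements of different parity therefore have an odd
sum that is less than $g$. Since two walks from $u$ to $v$ combine into a
closed walk, we find for all vertices $u,v$ and all $j,\ell\in S_i$ that
\begin{equation}\label{parity}
\text{if $(A^j)_{uv}\ne0$ and $(A^\ell)_{uv}\ne0$, then $\ell-j$ is even.}
\end{equation}

\begin{lem}
For each $i=0,1,\dots,d$, the matrices $A^j$ with $j\in S_i$ form a basis of
$\Alg$.
\end{lem}

\begin{proof}
There are $d+1$ of them, so it suffices to prove independence. Suppose that
there is a nontrivial linear relation, and let $A^\ell$ be the highest power
with a nonzero coefficient. Note that $\ell<g$. On a cycle of length $g$, take
$\ell$ consecutive steps, from $u$ to $v$ say. Then $(A^\ell)_{uv}\ne0$, so the
relation forces $(A^j)_{uv}\ne0$ for some $j\in S_i$ with $j<\ell$. By
\eqref{parity}, $\ell-j$ is even. Replacing the $\ell$ steps by a walk of
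length $j$ from $u$ to $v$ turns the cycle into a closed walk of odd length
$g-(\ell-j)<g$, a contradiction.
\end{proof}

\section{The intersection numbers}\label{numbers}

Let $u$ and $v$ be at distance $i$. Then $(A^j)_{uv}=0$ for all $j\in S_i$
other than $i$. This is clear for $j<i$, and for $j>i$ it follows from
\eqref{parity}, because then $j-i$ is odd. So if $t_i(M)$ denotes the
coefficient of $A^i$ when $M\in\Alg$ is expanded in the basis
$\{A^j: j\in S_i\}$, then
\begin{equation}\label{entry}
M_{uv}=t_i(M)\,(A^i)_{uv}\quad\text{for all $u,v$ at distance $i$.}
\end{equation}

We apply this twice. Taking $M=A^2$ and $i=0$ shows that every vertex has
valency $k=t_0(A^2)$. Since $\Gamma$ is connected and regular, the eigenspace
of $k$ is spanned by the all-ones vector. The projection onto it is a nonzero
multiple of $J$, so $J\in\Alg$.

Taking $M=J$ now gives $1=t_i(J)(A^i)_{uv}$. Thus any two vertices at distance
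$i$ are joined by the same number $w_i=1/t_i(J)$ of shortest paths. For
$i\ge1$, a shortest path from $u$ to $v$ consists of a shortest path from $u$
to a neighbor of $v$ at distance $i-1$ from $u$, followed by the edge to $v$.
Each such neighbor accounts for $w_{i-1}$ paths, so their number is
$$c_i=w_i/w_{i-1},$$
which depends only on $i$; of course $c_0=0$. The other $k-c_i$ neighbors of
$v$ are all at distance $i+1$ from $u$ if $i<d$ (because $a_i=0$), and all at
distance $d$ from $u$ if $i=d$ (because $D=d$). So $\Gamma$ is
distance-regular, with diameter $d$ and odd-girth $2d+1$, and the proof of the
odd-girth theorem is complete.

\begin{thm}
{\rm (Van Dam and Haemers \cite{DH11}; Lee and Weng \cite{LW12})}
Every connected graph with $d+1$ distinct eigenvalues whose odd-girth is finite
and at least $2d+1$ is distance-regular, and is a generalized odd graph of
diameter $d$.
\end{thm}

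\noindent We end with a side remark. It is pointed out in \cite{DH11} that, once
regularity is dropped, the choice of matrix becomes relevant. The lemma also
settles the case of the normalized Laplacian $I-N$, where $N=K^{-1/2}AK^{-1/2}$
and $K$ is the diagonal matrix of the valencies $k_u$.

\begin{prp}
The theorem remains true if the eigenvalues are those of the normalized
Laplacian.
\end{prp}

\begin{proof}
The symmetric matrix $N$ has $d+1$ distinct eigenvalues, and $(N^j)_{uv}\ne0$
exactly when there is a walk of length $j$ from $u$ to $v$. Hence
\eqref{parity}, the lemma, and \eqref{entry} hold for $N$, with the same
proofs. By the case $i=0$, every polynomial in $N$ has constant diagonal. The
eigenspace of $N$ for the eigenvalue $1$ is spanned by the vector with entries
$\sqrt{k_u}$, so the projection onto it has diagonal entries $k_u/\sum_v k_v$.
The graph is therefore regular, $N$ is a nonzero multiple of $A$, and the
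theorem applies.
\end{proof}

\end{document}
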